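\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{\bf Finite Conley decomposition and physical measures for a dense set of random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conley's theorem and its random version split the state space into a chain recurrent part and a gradient-like part. They give no bound on the number of recurrent components and do not describe typical orbits. We show that, over any non-atomic ergodic base, both defects disappear after an arbitrarily small perturbation. The perturbed system has finitely many random chain transitive components. Each minimal attractor carries exactly one physical measure, and the basins of these measures cover almost every point. The perturbation is uniformly $C^\infty$-small, depends continuously on the base point, and leaves the base unchanged. Thus the finitude part of Palis' conjecture holds for random and for quasi-periodically forced diffeomorphisms, in every dimension and every fibrewise $C^r$ topology.
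\end{abstract}

\section{Introduction and main result}

Conley \cite{Con} proved the following theorem for deterministic systems, and Liu \cite{Liu1,Liu2} extended it to random dynamical systems (RDS).

\begin{theorem}{\bf (Conley decomposition).}
The chain recurrent set is the intersection of the sets $A\cup R$ over all attractor-repeller pairs $(A,R)$. There is a complete Lyapunov function: it decreases strictly along orbits outside this set, is constant on each chain transitive component, and separates the components.
\end{theorem}

The theorem gives a usable global picture when there are finitely many components. In general there are not: Newhouse \cite{New} found open sets of diffeomorphisms whose generic elements have infinitely many sinks. Palis \cite{Pal} conjectured that every smooth system can nevertheless be approximated by one with finitely many attractors, carrying physical measures whose basins cover almost every point. We answer the corresponding question for RDS, and obtain finiteness of the whole Conley decomposition at the same time.

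Random Morse decompositions were developed in \cite{CDS,Liu3}. Al-Qaiwani, Callaway and Rasmussen \cite{ACR} proved that a finest one exists for projectivized linear systems. Finitude of physical measures is known for maps driven by independent absolutely continuous noise \cite{BK,Ara,BNNT}, for certain Markovian random maps \cite{BMNNT}, and for certain partially hyperbolic skew products \cite{VY}. These results use the randomness or the hyperbolicity of the base. Over a general base, density theorems are known for linear cocycles \cite{Cong,ABD,Boc} and for forced circle maps, where mode-locking is generic \cite{WZJ,Zh}. We know of no earlier theorem of this kind for nonlinear fibre maps in arbitrary dimension.

Let $\Omega$ be a Polish space, $\PP$ a non-atomic Borel probability measure, and $\theta$ an invertible ergodic transformation of $(\Omega,\PP)$. Let $M\subset\mathbb R^N$ be a closed smooth manifold of dimension $d\ge1$ with normalized volume $\vol$, and put $m=\PP\times\vol$. A measurable map $g:\Omega\to\Diff^1(M)$ generates an RDS $\varphi(n,\omega)=g(\theta^{n-1}\omega)\circ\cdots\circ g(\omega)$ and a skew product $\Theta(\omega,x)=(\theta\omega,g(\omega)x)$; see \cite{Arn}. A \emph{test function} is a bounded function that is measurable in $\omega$ and continuous in the other variables.

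We perturb within one finite-dimensional family. Let $\mathcal A$ be the space of affine maps of $\mathbb R^N$, with a Euclidean norm, and let $\pi$ be the nearest-point projection onto $M$. For small $a\in\mathcal A$,
\[
\tau_a(x)=\pi(x+a(x))
\]
is a diffeomorphism of $M$, and $\tau_a\to\mathrm{id}$ in $C^\infty$ as $a\to0$.

\begin{theorem}\label{main}
There are constants $\epsilon_0,C_M>0$, depending only on $M$, with the following property. For every measurable $f:\Omega\to\Diff^1(M)$ and every $0<\epsilon\le\epsilon_0$ there is a continuous map $v:\Omega\to\mathcal A$ with $\sup|v|<\epsilon$ such that the RDS generated by $g(\omega)=\tau_{v(\omega)}\circ f(\omega)$ satisfies:

(i) It has finitely many attractors. Its chain recurrent set consists of at most $C_M\epsilon^{-d}$ chain transitive components, and it has a complete Lyapunov function with finitely many critical values.

(ii) There are distinct ergodic $\Theta$-invariant probability measures $\mu_1,\dots,\mu_k$, and a partition mod $0$ of $\Omega\times M$ into sets $\mathcal B_1,\dots,\mathcal B_k$ of positive measure, such that for every test function $\psi$
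\[
\frac1n\sum_{t=0}^{n-1}\psi(\Theta^tz)\longrightarrow\int\psi\,d\mu_i\qquad\text{for $m$-a.e. }z\in\mathcal B_i .
\]

(iii) There are exactly $k$ minimal nonempty attractors. The $i$-th one carries $\mu_i$, and its basin equals $\mathcal B_i$ mod $0$.
\end{theorem}

No mixing, entropy or integrability assumption is made. Since $v$ is continuous, the theorem has a consequence for ordinary skew products.

\begin{theorem}\label{dense}{\bf (finitude for forced systems).}
Suppose in addition that $\Omega$ is compact and $\theta$ is a homeomorphism. For every $1\le r\le\infty$, the maps satisfying (i)--(iii) are dense in $C(\Omega,\Diff^r(M))$. If $\theta$ is uniquely ergodic, for example a minimal translation of a torus, then their skew products also have finitely many chain components in Conley's original sense.
\end{theorem}

We prove density, not genericity, and we work in discrete time. We claim neither smoothness of $v$ in $\omega$ nor stochastic stability. The assumption that $\PP$ has no atoms is essential to the method, which says nothing about a one-point base.

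The proof first adds true noise, for which finitude of physical measures follows as in \cite{BK,Ara}. It then replaces the noise by a function of $\omega$, adds smaller and rarer noise, and repeats. The amplitudes must be summable, whereas the obvious bound $\delta^{-d}$ on the number of components grows as the amplitude $\delta$ decreases. Section 3 removes this obstacle: a bound valid at one scale passes, in the presence of noise, to all smaller scales. Sections 4 and 5 construct the physical measures. Section 6 removes the surplus chain components without disturbing these measures.

\section{Preliminaries}

All $\sigma$-algebras are completed when necessary. A random open (compact) set is a measurable subset of $\Omega\times M$ with open (compact) fibres. Relations between random sets hold almost surely.

Let $B_\delta\subset\mathcal A$ be the open ball of radius $\delta$ about $0$. The map $\pi$ is a submersion. For $x\ne y$, the linear map $b\mapsto b(y)$ sends $\{b\in\mathcal A: b(x)=0\}$ onto $\mathbb R^N$. By compactness, if $\epsilon_0$ is small, the following hold for $|a|\le\epsilon_0$ and $\delta\le\epsilon_0$.
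\begin{description}
\item[(P1)] The relation $y\in\tau_{a+B_\delta}x$ is open in $(a,x,y)$. It holds whenever $|y-\tau_ax|<c_0\delta$, where $c_0>0$ depends only on $M$. If $w$ is uniform on $B_\delta$, then $\tau_{a+w}x$ has a density that is bounded by a constant $h_\delta$ and is positive a.e.\ on $\tau_{a+B_\delta}x$.
\item[(P2)] If $b$ is uniform on $\{b\in B_\delta:b(x)=0\}$, then $\tau_{a+b}x=\tau_ax$. For $|y-x|\ge\rho>0$, the point $\tau_{a+b}y$ has a density bounded in terms of $\delta$ and $\rho$.
\end{description}

\begin{definition}
A \emph{trapping region} is a forward invariant random compact set $U$ such that
\[
A(\omega):=\bigcap_{n\ge0}\varphi(n,\theta^{-n}\omega)U(\theta^{-n}\omega)\subset\mathrm{int}\,U(\omega).
\]
We call $A$ an \emph{attractor}. Its \emph{basin} consists of the points whose forward orbit meets $U$, and its \emph{repeller} $R$ is the complement of the basin. The \emph{chain recurrent set} is $\mathcal{CR}=\bigcap(A\cup R)$. A \emph{chain transitive component} is a maximal nonempty invariant random compact set which, for each pair $(A,R)$, lies in $A$ or in $R$.
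\end{definition}

These are the discrete-time forms of the notions in \cite[Sections 3 and 4]{Liu2}. The description of $\mathcal{CR}$ by random chains is given in \cite{Liu1}; we do not use it.

\begin{lemma}\label{att}
(a) $R$ is an invariant random compact set. An invariant random compact set disjoint from $R$ lies in $A$, and one disjoint from $A$ lies in $R$. In particular $R$ depends only on $A$, and $A\subset A'$ implies $R'\subset R$.

(b) For attractors $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_s$, the Morse sets $C_i=A_i\cap R_{i-1}$ are nonempty and pairwise disjoint.

(c) Suppose $s\le s_0$ for all such sequences. Then there are finitely many attractors, $\mathcal{CR}$ consists of at most $s_0$ components, and there is a complete Lyapunov function with finitely many critical values.
\end{lemma}
\noindent{\bf Proof.} (a) The probability that $\varphi(n,\omega)U(\omega)\subset\mathrm{int}\,U(\theta^n\omega)$ tends to $1$. So an orbit meeting $U$ also meets $\mathrm{int}\,U$, and $R$ is compact. It is clearly invariant. Let $D$ be invariant and compact. If $D\cap R=\emptyset$, then $D(\theta^n\omega)\subset U(\theta^n\omega)$ for large $n$. Hence $D\subset U$ a.s., and so $D\subset A$. If $D\cap A=\emptyset$, then $D(\theta^{-n}\omega)$ misses $U(\theta^{-n}\omega)$ for large $n$. Hence $D\cap U=\emptyset$ a.s., and so $D\subset R$.

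(b) This follows from (a) and the ergodicity of $\theta$.

(c) Taking unions and intersections of trapping regions shows that the attractors form a distributive lattice. It has finite length, so it is finite. Take a maximal sequence, with $A_s=M$. For any attractor $A$, the attractor $A_{i-1}\cup(A\cap A_i)$ equals $A_i$ or $A_{i-1}$. Thus $C_i\subset A$ or $C_i\cap A=\emptyset$, and in the latter case $C_i\subset R$. Also $\bigcap_i(A_i\cup R_i)=\bigcup_iC_i$. So the $C_i$ are the components of $\mathcal{CR}$.

As in \cite[Lemma 4.1]{Liu2}, let $n_i\in\mathbb Z\cup\{\pm\infty\}$ be the entrance time of the full orbit into a trapping region of $A_i$. Let $\chi:[-\infty,\infty]\to[0,1]$ be an increasing bijection. Then $s^{-1}\sum_{0<i<s}\chi(n_i)$ equals $(j-1)/s$ on $C_j$ and decreases strictly along orbits outside $\mathcal{CR}$. \hfill$\square$

\medskip
We shall use the following standard fact \cite{Cra}. For probability measures on a product of two Polish spaces with a fixed first marginal, weak convergence implies convergence against every bounded function that is measurable in the first variable and continuous in the second. Moreover, the probability of a measurable set with open fibres is lower semicontinuous.

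Let $Y=\Omega\times M^{\mathbb N_0}$, with shift $\sigma(\omega,x_0,x_1,\dots)=(\theta\omega,x_1,\dots)$. Choose test functions $\psi_1,\psi_2,\dots$ on $Y$ such that $|\psi_j|\le1$, each $\psi_j$ depends only on $(\omega,x_0,\dots,x_j)$, and for every $n$ the span of those depending only on $(\omega,x_0,\dots,x_n)$ is dense in $L^1(\Omega,C(M^{n+1}))$. Put
\[
\Psi=(2^{-j}\psi_j)_{j\ge1}:Y\to\ell^1,\qquad \Psi_n=\frac1n\sum_{t<n}\Psi\circ\sigma^t .
\]
If $y$ and $y'$ have the same coordinates $\omega,x_0,\dots,x_{n_1-1}$, then
\begin{equation}\label{four}
n\|\Psi_n(y)-\Psi_n(y')\|\le\sum_j 2j\,2^{-j}=4\qquad(n\le n_1).
\end{equation}

The set $\mathcal M$ of $\sigma$-invariant probability measures with marginal $\PP$ is compact, and $c\mapsto\Psi(c):=\int\Psi\,dc$ embeds it in $\ell^1$. The ergodic measures form a $G_\delta$ subset, since they are characterized by $\inf_n\int\|\Psi_n-\Psi(c)\|\,dc=0$.

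Suppose $\Psi_n(y)\to\Psi(c)$, and let $\psi$ be a test function of finitely many coordinates. Then the averages of $\psi$ along $y$ converge to $\int\psi\,dc$, provided $\omega$ lies outside a null set depending only on $\psi$. To see this, approximate $\psi$ and apply Birkhoff's theorem to the fibrewise supremum of the error.

\section{Chains at small scales}

From now on $f$ and $\epsilon\le\epsilon_0$ are fixed. Given $\omega$ and a sequence $\mathbf a=(a_t)$ in $\overline B_\epsilon$, an \emph{orbit} is a sequence with
\[
x_{t+1}=\tau_{a_t}f(\theta^t\omega)x_t .
\]
For $\delta\le\epsilon$, a \emph{$\delta$-chain} is a finite orbit for some sequence $\mathbf a'$ with $|a'_t-a_t|<\delta$. It leads \emph{from the orbit $x$ to the orbit $y$ on $[t_1,t_2]$} if it starts at $x_{t_1}$ and ends at $y_{t_2}$. Such a chain extends to any larger interval by following $x$ and $y$.

\begin{definition}
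The pair $(\omega,\mathbf a)$ is \emph{$(n,\delta)$-linking} on an interval if, for any orbits $x^0,\dots,x^n$, there are $i<j$ and a $\delta$-chain from $x^i$ to $x^j$ on that interval.
\end{definition}

By (P1), the existence of such a chain is an open condition on the initial points and on the finitely many $a_t$ and $f(\theta^t\omega)$ involved. By compactness of $M^{n+1}$, linking is also an open condition, and it persists for a slightly smaller $\delta$.

There is a constant $C_1$ such that any $n+1>C_1\delta^{-d}$ points of $M$ include two at distance less than $c_0\delta$. So every pair $(\omega,\mathbf a)$ is $(\lfloor C_1\delta^{-d}\rfloor,\delta)$-linking on $[0,1]$. We fix once and for all
\[
K=\lfloor C_1\epsilon^{-d}\rfloor .
\]

A \emph{control} is a measurable map $u:\Omega\to\overline B_\epsilon$. It defines $a_t=u(\theta^t\omega)$ and the skew product $\Theta_u$ of $\tau_u\circ f$. We write $\|u\|=\sup|u|$. Let $\mathcal L(\delta)$ be the set of controls that, for some $L$, are $(K,\delta)$-linking on $[0,L]$ with positive probability. In particular $0\in\mathcal L(\epsilon)$.

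The point of the next lemma is that $K$ stays the same when $\delta'$ decreases.

\begin{lemma}\label{link}
Let $u\in\mathcal L(\delta)$ with $\|u\|+\delta\le\epsilon$. Put $a_t=u(\theta^t\omega)+w_t$, where the $w_t$ are uniform on $B_\delta$ and independent of each other and of $\omega$. Then for every $\delta'\in(0,\epsilon]$ there is an interval on which $(\omega,\mathbf a)$ is $(K,\delta')$-linking with positive probability.
\end{lemma}
\noindent{\bf Proof.} \emph{Step 1: extremal families of orbits.} Call a tuple of two-sided orbits $x^1,\dots,x^n$ \emph{$s$-ordered} if, for $i<j$, there is no $s$-chain from $x^i$ to $x^j$ on any interval. The \emph{$s$-relation} of a tuple is the set of pairs $(i,j)$ for which such a chain does exist. Let $n(s)$ be the greatest length of an $s$-ordered tuple. Let $e(s)$ be the least size of the $s$-relation of an $s$-ordered tuple of that length.

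The existence of a tuple whose $s$-relation avoids prescribed pairs is a closed condition on $(a_t,f(\theta^t\omega))_{t\in\mathbb Z}$, so $n(s)$ and $e(s)$ are measurable. They are shift invariant, and the product of $\theta$ with a Bernoulli shift is ergodic. Hence they are a.s.\ constant. By compactness there is a.s.\ an $(n(s),s)$-linking interval. By recurrence there are such intervals arbitrarily far in the past and in the future. It therefore suffices to prove $n(\delta')\le K$.

Suppose $n(\delta')>K$. The pair $(n(s),e(s))$ takes finitely many values on $[\delta'/2,\delta']$. Choose $s_1<s_2$ there at which it takes the same value, and put $n=n(s_1)\ge n(\delta')>K$. Almost surely there is an $s_2$-ordered $n$-tuple whose $s_2$-relation has size $e(s_2)$. Its $s_1$-relation is a subset of size at least $e(s_1)=e(s_2)$, so the two relations coincide. Call such a tuple \emph{rigid}. Call $(\omega,\mathbf a)$ \emph{typical} if it has a rigid tuple and has $(n,s_1)$-linking intervals arbitrarily far in both directions.

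\emph{Step 2: varying the noise in a window.} By Fubini's theorem we can fix $L$, $\omega$ and the values $w_t$ for $t\notin[0,L)$ so that two conditions hold. First, $u$ is $(K,\delta)$-linking on $[0,L]$ at $\omega$. Second, the completed sequence $\mathbf a(w)$ is typical for all $w=(w_0,\dots,w_{L-1})$ in a dense subset $W'$ of $W=B_\delta^L$.

Choose $w^0\in W'$ so close to $0$ that $\mathbf a(w^0)$ is $(K,\delta'')$-linking on $[0,L]$ for some $\delta''<\delta-\max|w^0_t|$. Let $x^1,\dots,x^n$ be a rigid tuple for $\mathbf a(w^0)$. On $t\le0$ and on $t\ge L$, each $x^i$ is an orbit of every $\mathbf a(w)$. Let $\Gamma_s(w)$ be the set of $(i,j)$ such that some $s$-chain for $\mathbf a(w)$ leads from $x^i$ at a time $\le0$ to $x^j$ at a time $\ge L$. We claim that
\begin{equation}\label{rigid}
\Gamma_{s_1}(w)=\Gamma_{s_2}(w)\qquad(w\in W').
\end{equation}

Let $y^1,\dots,y^n$ be a rigid tuple for $\mathbf a(w)$, and fix $l$. Let $I$ be the set of $i$ for which $s_1$-chains from $x^i$ to $y^l$ exist on intervals arbitrarily far in the past. Define $J$ in the same way using chains from $y^l$ to $x^j$. If $i\in I$ and $j\in J$, concatenation gives an $s_1$-chain from $x^i$ to $x^j$ in the past, so $j\le i$.

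Put $p=\max J$, with $p=0$ if $J$ is empty. Apply the linking intervals in the far past to the tuple
\[
x^1,\dots,x^p,\ y^l,\ x^{p+1},\dots,x^n .
\]
The resulting chain cannot join two of the $x^i$. Sufficiently far in the past it cannot lead from $y^l$ to an $x^j$ with $j>p$. So $I$ contains some $i\le p$, and therefore $p\in I\cap J$. Put $\alpha(l)=p$.

If $\alpha(l)=\alpha(l')$, there are $s_1$-chains in both directions between $y^l$ and $y^{l'}$, so $l=l'$. Hence $\alpha$ is a permutation. The same argument in the future gives a permutation $\beta$. Concatenating chains shows that, for $s\in\{s_1,s_2\}$, we have $(\alpha(l),\beta(l'))\in\Gamma_s(w)$ if and only if $(l,l')$ belongs to the $s$-relation of the tuple $y$. This tuple is rigid, so (\ref{rigid}) follows.

\emph{Step 3: connectedness.} If $\max|w_t-w'_t|<s_2-s_1$, then $\Gamma_{s_1}(w)\subset\Gamma_{s_2}(w')$. Since $W$ is convex and $W'$ is dense, (\ref{rigid}) shows that $\Gamma_{s_2}$ is constant on $W'$. It follows that $\Gamma_{s_1}(w)\subset\Gamma_{s_2}(w^0)$ for every $w\in W$.

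Since $n>K$, there are $i<j$ and a $\delta''$-chain for $\mathbf a(w^0)$ from $x^i_0$ to $x^j_L$. This chain is a true orbit of $\mathbf a(w)$ for some $w\in W$. Thus $(i,j)\in\Gamma_{s_2}(w^0)$, which is impossible because the tuple $x$ is $s_2$-ordered. \hfill$\square$

\section{Systems with noise}

A nonempty random open set $S$ is \emph{$\delta$-invariant} for $u$ if
\[
\tau_{u(\omega)+w}f(\omega)S(\omega)\subset S(\theta\omega)\qquad\text{for all }w\in B_\delta .
\]
Call $(u,\delta)$ \emph{admissible} if $u$ is continuous, $\|u\|+\delta\le\epsilon$ and $u\in\mathcal L(\delta)$. The pair $(0,\epsilon)$ is admissible. An admissible pair has at most $K$ disjoint $\delta$-invariant sets, because no $\delta$-chain leads from one to another.

Fix an admissible pair $(u_*,\delta_*)$ with the largest possible number $k\le K$ of disjoint $\delta_*$-invariant sets, and fix such sets $S_1,\dots,S_k$. Call $(u,\delta)$ \emph{subordinate} if it is admissible and $\|u-u_*\|+\delta\le\delta_*$. Then the $S_i$ are $\delta$-invariant for $u$.

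A \emph{random control within $\delta$ of $u$} is a sequence
\[
a_t=F(\theta^t\omega,\xi_{t-L},\dots,\xi_t),\qquad |F(\omega,\cdot)-u(\omega)|\le\delta ,
\]
where $F$ is measurable and the \emph{labels} $\xi_t$ are independent and uniform on $[0,1]$. We always start with $(\omega,x_0)$ distributed as $m$, independently of the labels. This generates a path $y=(\omega,x_0,x_1,\dots)\in Y$. The distribution of $(y,(a_t)_{t\ge0})$ is the \emph{path law}. Ordinary controls are a special case.

The \emph{noisy system} $\mathcal S(u,\delta,q)$, $0<q\le1$, is the random control $a_t=u(\theta^t\omega)+w_t$ with independent $w_t$. With probability $1-q$ we set $w_t=0$. With probability $q$ we take $w_t$ uniform on $B_\delta$, and call the step a \emph{kick}.

\begin{lemma}\label{markov}
Let $(u,\delta)$ be subordinate. There are ergodic $c_1,\dots,c_k\in\mathcal M$ such that almost every path of $\mathcal S(u,\delta,q)$ enters some $S_i$ and satisfies $\Psi_n\to\Psi(c_i)$.
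\end{lemma}
\noindent{\bf Proof.} The points $z_t=(\theta^t\omega,x_t)$ form a Markov chain that preserves absolute continuity with respect to $m$. Put
\[
\lambda=h_\delta\sum_{j\ge0}q(1-q)^j(\Theta_u^j)_*m .
\]
This measure is absolutely continuous and has mass $h_\delta$. Decomposing according to the last kick and using (P1), we see that the law of $z_n$ is at most $\lambda$ plus a measure of mass $(1-q)^n$. The same holds for any initial law with marginal $\PP$.

An absolutely continuous stationary probability measure has marginal $\PP$, by ergodicity of $\theta$, and so is at most $\lambda$. Hence at most $h_\delta$ of them can be mutually singular. They are therefore convex combinations of finitely many ergodic ones $\nu_j$. The sets $E_j=\{d\nu_j/dm>0\}$ are disjoint and absorbing mod $0$.

By the domination, the Ces\`aro averages of the laws of $z_n$ have a weak limit point in $L^1(m)$. It is stationary, so it gives no mass to the complement of $\bigcup E_j$. Thus almost every path enters some $E_j$. By the ergodic theorem, $\Psi_n$ then converges to $\Psi(c)$, where $c$ is the ergodic law of the chain started from $\nu_j$.

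It remains to match the $E_j$ with the $S_i$. Let $T_j(\omega)$ be the closed support of $\vol|_{E_j(\omega)}$, and put
\[
O_j(\theta\omega)=\tau_{u(\omega)+B_\delta}f(\omega)T_j(\omega).
\]
By (P1) and absorption, this set is open and almost all of its points lie in $E_j(\theta\omega)$. So $O_j\subset T_j$, and the $O_j$ are disjoint $\delta$-invariant sets. Ergodicity gives $O_j=E_j$ mod $0$.

Each $S_i$ meets some $O_j$, since paths starting in $S_i$ stay there. The nonempty sets $S_i\cap O_j$, together with those $O_j$ that meet no $S_i$, are disjoint and $\delta$-invariant. By maximality there are at most $k$ of them. Hence each $S_i$ meets exactly one $O_j$, and each $O_j$ meets some $S_i$. For such a pair, ergodicity gives $\nu_j(S_i)=1$. \hfill$\square$

\medskip
We now introduce a topology that controls all time averages at once. Let $\mathbf c$ be the separable Banach space of convergent sequences in $\ell^1$, with the supremum norm. If $\Psi_n$ converges a.s.\ for a random control, we define its \emph{full law} as the distribution of $(y,(a_t),(\Psi_n))$ on
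\[
Y\times\overline B_\epsilon^{\,\mathbb N_0}\times\mathbf c .
\]
Let $\mathcal R$ be the set of probability measures on this space such that $(\omega,x_0)$ has law $m$ and the following hold.
\begin{description}
\item[(R1)] Almost surely the last coordinate equals $(\Psi_n(y))_n$.
\item[(R2)] Almost surely $x_t\in S_i(\theta^t\omega)$ for some $t$ and $i$.
\item[(R3)] For each $i$ there is an ergodic $c_i\in\mathcal M$ with $\lim\Psi_n=\Psi(c_i)$ a.s.\ on $\{x_0\in S_i(\omega)\}$.
\item[(R4)] For every $\delta\in(0,\epsilon]$ there is $L$ such that $(\omega,\mathbf a)$ is $(K,\delta)$-linking on $[0,L]$ with positive probability.
\end{description}

Apply the fact recalled in Section 2, with first variable $(\omega,x_0)$. Condition (R1) is closed, and (R2) and (R4) are $G_\delta$. So is (R3), because the conditional law of $\lim\Psi_n$ depends continuously on the measure and the ergodic measures form a $G_\delta$ set. Thus $\mathcal R$ is Polish in the weak topology. Fix a complete compatible metric $\Delta$ on it.

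By Lemmas \ref{link} and \ref{markov}, \emph{the full law of every subordinate noisy system belongs to $\mathcal R$.} For (R4), note that with positive probability all steps in a given interval are kicks.

Let $\mathcal G$ be the set of continuous controls $v$ with $\|v-u_*\|<\delta_*$ whose full law exists and belongs to $\mathcal R$. Give it the metric $\|v-v'\|+\Delta(v,v')$, where $\Delta$ is applied to the full laws. Uniform convergence of controls implies convergence of path laws. So by (R1), the analogous space defined by $\|v-u_*\|\le\delta_*$ is complete. Being open in that space, $\mathcal G$ is a Baire space.

\section{Physical measures}

The first lemma is a form of the classical fact that an aperiodic transformation can imitate an independent process over any finite time.

\begin{lemma}\label{freeze}
Let $u$ be continuous, with $\|u\|+\delta\le\epsilon$. The path law of a random control within $\delta$ of $u$ is a limit of path laws of continuous controls $u'$ with $\|u'-u\|\le\delta$.
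\end{lemma}
\noindent{\bf Proof.} It suffices to approximate the expectations of finitely many bounded measurable functions $\Phi(\omega,\xi_{-n},\dots,\xi_n)$. Since $\theta$ is aperiodic and $\PP$ has no atoms, there is a finite partition of $\Omega$ with the following property. For all pairs $(\omega,\omega')$ outside a set of arbitrarily small measure, the points $\theta^t\omega$ and $\theta^t\omega'$, $|t|\le n$, lie in $4n+2$ different cells.

Give the cells independent uniform labels, and let $\xi(\omega)$ be the label of the cell containing $\omega$. As a function of the cell labels, the integral
\[
\int\Phi(\omega,\xi(\theta^{-n}\omega),\dots,\xi(\theta^n\omega))\,d\PP
\]
has mean close to the required expectation and has small variance. So one labelling works for all the functions $\Phi$. Put $u'(\omega)=F(\omega,\xi(\theta^{-L}\omega),\dots,\xi(\omega))$. By the theorems of Lusin and Tietze, changing $u'-u$ on a set of arbitrarily small measure makes it continuous, with values in $\overline B_\delta$. \hfill$\square$

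\medskip
Given $\Lambda\in\mathcal R$ with measures $c_i$, let $G(\eta,n_0,n_1)$ be the event that, for some $i$,
\[
x_{n_0}\in S_i(\theta^{n_0}\omega)\quad\text{and}\quad\|\Psi_n-\Psi(c_i)\|<\eta\ \text{ for }n_0\le n\le n_1 .
\]
For finite $n_1$ this event has open fibres. The next lemma shows that rare kicks turn control of the averages on a long finite interval into control for all time.

\begin{lemma}\label{transfer}
Let $\Lambda\in\mathcal R$. Let $u$ be continuous, with $\|u-u_*\|+\delta+\delta'\le\delta_*$ and $\delta,\delta'>0$. Let $\mathcal T_l$ be random controls within $\delta$ of $u$, whose path laws converge to that of $\Lambda$, and suppose
\begin{equation}\label{H}
\lim_{n_0\to\infty}\liminf_{l\to\infty}\Prob_{\mathcal T_l}\,G(\eta,n_0,Tl)=1\qquad\text{for all }\eta>0,\ T\in\mathbb N .
\end{equation}
Then there are continuous controls $u_l$ with $\|u_l-u\|\le\delta$ such that $(u_l,\delta')$ is subordinate for large $l$, and the full law of $\mathcal S(u_l,\delta',1/l)$ converges to $\Lambda$.

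Given events $H_l$ in $(y,\mathbf a)$ with open fibres, we can also arrange that $\Prob_{u_l}(H_l)\ge\Prob_{\mathcal T_l}(H_l)-1/l$.
\end{lemma}
\noindent{\bf Proof.} By Lemma \ref{freeze}, choose $u_l$ whose path law is within $1/l$ of that of $\mathcal T_l$ in a fixed metric for weak convergence. By lower semicontinuity we may also require the stated inequality for $H_l$ and for all the events $G(1/j,n_0,Tl)$ with $j,n_0,T\le l$. Then (\ref{H}) holds for $u_l$. By (R4), $u_l\in\mathcal L(\delta')$ for large $l$, so $(u_l,\delta')$ is subordinate.

The path laws of $\mathcal S_l=\mathcal S(u_l,\delta',1/l)$ also converge to that of $\Lambda$, since the kicks become rare. We shall prove
\begin{equation}\label{tail}
\lim_{n_0\to\infty}\liminf_{l\to\infty}\Prob_{\mathcal S_l}\,G(3\eta,n_0,\infty)=1\qquad(\eta>0).
\end{equation}
This says that, in probability, $(\Psi_n)_n$ is uniformly approximated by the stopped sequence $(\Psi_{\min(n,n_0)})_n$. Convergence of the full laws then follows from \cite[Theorem 3.2]{Bil}.

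Put $t_0=0$, and let $t_1<t_2<\cdots$ be the times at which kicks end. The gaps $\gamma_b=t_{b+1}-t_b$ are independent and geometric with mean $l$, and are independent of $\omega$. For $z\in S_i$, let $y_z$ be its path under $u_l$ and put
\[
D(z,\gamma)=4+\max_{n\le\gamma}n\,\|\Psi_n(y_z)-\Psi(c_i)\| .
\]
Put $D=0$ outside $\bigcup S_i$. Always $D\le4+2\gamma$. If $\gamma\le Tl$ and $y_z\in G(\eta',n_0,Tl)$, then $D\le4+2n_0+\eta'Tl$. Since $\gamma_0/l$ is uniformly integrable, (\ref{H}) for $u_l$ gives
\begin{equation}\label{small}
\mathbb E\int D(z,\gamma_0)\,dm(z)=o(l).
\end{equation}

Put $D_b=D(z_{t_b},\gamma_b)$ for $b\ge1$. Given $\omega$, all the gaps, and the path before time $t_b$, the point $x_{t_b}$ has density at most $h_{\delta'}$. So the conditional probability of $\{D_b>s\}$ is at most
\[
\min\bigl(1,\ h_{\delta'}\,\vol\{x:D((\theta^{t_b}\omega,x),\gamma_b)>s\}\bigr).
\]
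By quantile coupling, on an enlarged space there are variables $\widehat D_b\ge D_b$ that, given $\omega$ and the gaps, are independent and have exactly these tails. The sequence $(\widehat D_{b+1},\gamma_b)_{b\ge0}$ is stationary, because $\theta$ preserves $\PP$. By (\ref{small}), $\mathbb E\widehat D_1=o(l)$.

Let $Z$ be the event that $\sum_{b=1}^B\widehat D_b>\eta t_B$ for some $B\ge1$. Hopf's maximal ergodic lemma, applied to $\widehat D_{b+1}-\eta\gamma_b$, gives $\eta\,\mathbb E[\gamma_0;Z]\le\mathbb E\widehat D_1$. Hence, for every $\kappa>0$,
\[
\Prob(Z)\le\Prob(\gamma_0\le\kappa l)+\frac{\mathbb E\widehat D_1}{\eta\kappa l}\le\kappa+o(1).
\]
Thus $\Prob(Z)\to0$.

Choose $T$ large, then $n_0>4/\eta$ large, then $l$ large. With probability close to $1$, the event $Z$ fails, $n_0<t_1\le Tl$, and $y_{z_0}\in G(\eta,n_0,Tl)$ with some index $i$. The noisy path then stays in $S_i$ from time $n_0$ on. By (\ref{four}),
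\[
\|\Psi_n-\Psi(c_i)\|\le\eta+4/n\qquad(n_0\le n\le t_1).
\]
For $t_B<n\le t_{B+1}$ with $B\ge1$, summing over the intervals between kicks gives
\[
n\|\Psi_n-\Psi(c_i)\|\le\eta t_1+4+\sum_{b=1}^BD_b\le2\eta n+4 .
\]
This proves (\ref{tail}). \hfill$\square$

\begin{proposition}\label{exist}
Let $(u,\delta)$ be subordinate with $\|u-u_*\|+\delta<\delta_*$, and let $0<q\le1$ and $\eta>0$. There is $v\in\mathcal G$ with
\[
\|v-u\|\le\delta+\eta,\qquad\Delta(v,\mathcal S(u,\delta,q))\le\eta .
\]
In particular $\mathcal G$ is nonempty.
\end{proposition}
\noindent{\bf Proof.} We may assume $\|u-u_*\|+\delta+\eta<\delta_*$. Put $(u_1,\delta_1,q_1)=(u,\delta,q)$ and $\delta_j=2^{-j}\eta$ for $j\ge2$. Suppose the subordinate system $\mathcal S_j=\mathcal S(u_j,\delta_j,q_j)$ has been constructed. By Lemma \ref{markov}, the constant sequence $\mathcal T_l=\mathcal S_j$ satisfies (\ref{H}). Lemma \ref{transfer}, with $\delta'=\delta_{j+1}$, gives a subordinate system $\mathcal S_{j+1}$ with
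\[
\|u_{j+1}-u_j\|\le\delta_j,\qquad\Delta(\mathcal S_j,\mathcal S_{j+1})\le2^{-j}\eta .
\]
The $u_j$ converge uniformly to a continuous control $v$, and the full laws converge to some $\Lambda\in\mathcal R$. Since $\delta_j\to0$, the path law of $\Lambda$ is that of $v$. By (R1), $\Lambda$ is the full law of $v$.

For the last assertion, take $u=u_*$ and $\delta$ slightly smaller than $\delta_*$. \hfill$\square$

\begin{lemma}\label{phys}
Every $v\in\mathcal G$ satisfies (ii) of Theorem \ref{main}. If it has finitely many attractors, it also satisfies (iii).
\end{lemma}
\noindent{\bf Proof.} Let $\mathcal B_i$ be the set of points whose orbit enters $S_i$. By (R2) these sets partition $\Omega\times M$ mod $0$. By (R3) and the nonsingularity of $\Theta_v$, we have $\Psi_n\to\Psi(c_i)$ a.e.\ on $\mathcal B_i$. The test function $|x_1-\tau_{v(\omega)}f(\omega)x_0|$ has zero average, so $c_i$ is carried by orbits of $\Theta_v$. Its marginal $\mu_i$ on $(\omega,x_0)$ is thus invariant and ergodic, and the averages converge as required.

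By (P1) and $\|v-u_*\|<\delta_*$, the map $\Theta_v$ sends the fibrewise closure $\overline{S_i}$ into $S_i$. So $\overline{S_i}$ is a trapping region. It carries $\mu_i$, and hence so does its attractor, which lies in $S_i$. In particular the $\mu_i$ are distinct.

Suppose there are finitely many attractors, and let $A^{(i)}\subset S_i$ be the smallest one carrying $\mu_i$. A trapping region $U$ of any nonempty attractor $A$ has positive measure, so it meets some $\mathcal B_i$ in positive measure. Then $\mu_i(U)=1$, whence $\mu_i(A)=1$ and $A^{(i)}\subset A$. Thus the $A^{(i)}$ are the minimal nonempty attractors.

The basin of $A^{(i)}$ lies in $\mathcal B_i$, since a trapping region for it can be chosen inside $\overline{S_i}$. Conversely, the interior of that region has full $\mu_i$-measure, so almost every orbit from $\mathcal B_i$ enters it. \hfill$\square$

\section{Finiteness of the Conley decomposition}

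The chains in (R4) may occur only at exceptional times, and a random attractor can survive them. We therefore turn them into true orbits, at rare times. A further perturbation, which fixes the connecting orbit and scatters all other points, protects the physical measures. The Baire argument that follows is modelled on the use of connecting lemmas in the $C^1$-generic theory \cite{BC}.

For random open sets $U,V$, let $H(U,V,n)$ be the event that some orbit of $(\omega,\mathbf a)$ leads from $U(\omega)$ at time $0$ to $V(\theta^n\omega)$ at time $n$. It has open fibres. Hence
\[
\mathcal U(U,V)=\{v\in\mathcal G:\ \Prob_v\,H(U,V,n)>1/10\text{ for some }n\}
\]
is open in $\mathcal G$.

\begin{lemma}\label{surgery}
Let $v\in\mathcal G$ have an attractor-repeller pair $(A,R)$. Let $C\subset A$ be a nonempty invariant random compact set with $\mu_i(C)=0$ for all $i$. Suppose that for every small $\delta$ there is $L$ such that, with positive probability, a $\delta$-chain leads from $C(\omega)$ at time $0$ to $R(\theta^L\omega)$ at time $L$. If $U,V$ are random open sets with
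\[
\PP(A\subset U)>0.99,\qquad\PP(R\subset V)>0.99,
\]
then $v$ lies in the closure of $\mathcal U(U,V)$.
\end{lemma}
\noindent{\bf Proof.} \emph{Step 1: the perturbation.} Fix a small $\delta$ with $\|v-u_*\|+3\delta<\delta_*$. By measurable selection, there is a set $E\subset\Omega$ of positive measure on which the chain and its $L$ controls can be chosen measurably. Let $p(\omega)\in R(\theta^L\omega)$ be the endpoint of the chain.

A \emph{surgery} at $\omega\in E$ lasts $L+1$ steps. The first $L$ steps use the controls of the chain. The last uses $v(\theta^L\omega)+b$, where $b$ is uniform on
\[
\{b\in B_\delta:\ b(f(\theta^L\omega)p(\omega))=0\}.
\]
By (P2), a surgery carries a point of $C$ into $R$.

For large $l$, mark each integer time independently with probability $1/(l\,\PP(E))$. Start a surgery at time $t$ if $t$ is marked, none of the preceding $L$ times is marked, and $\theta^t\omega\in E$. Outside surgeries use $v$. This defines a random control $\mathcal T_l$ within $\delta$ of $v$, and its path law converges to that of $v$.

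By the ergodic theorem and the Poisson approximation, the probability that the first $l$ steps contain one complete surgery, and no part of any other, tends to $e^{-1}$. In that case an orbit leads from $A(\omega)$ to $R(\theta^l\omega)$, since $A$ and $R$ are $\Theta_v$-invariant. Therefore
\begin{equation}\label{hit}
\liminf_{l\to\infty}\Prob_{\mathcal T_l}\,H(U,V,l)\ge e^{-1}-0.02 .
\end{equation}

\emph{Step 2: typical orbits are not disturbed.} We verify (\ref{H}), with $\Lambda$ the full law of $v$. Fix $T$ and put $Q=(T+1)/\PP(E)$. We discard the event, of probability $O(1/l)$, that a surgery is in progress at time $0$.

Consider the surgeries starting in $[0,Tl]$. Their expected number is at most $Q$, and the sum of the laws of their starting points $\theta^t\omega$ is at most $Q\PP$. Let $\nu^l_j$ be the sub-probability law of $z_t$ at the end of the $j$-th of them, and put $\nu^l_0=m$. We claim that, for each $j$,
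\begin{equation}\label{ui}
\lim_{h\to\infty}\limsup_{l\to\infty}\bigl\|(\nu_j^l-hm)^+\bigr\|=0,
\end{equation}
where the norm is total mass.

This is clear for $j=0$. Assume it for $j$, and put $C^\rho=\{(\omega,x):\mathrm{dist}(x,C(\omega))\le\rho\}$. Until the next surgery the path follows $\Theta_v$, and a surgery starts at any given time with conditional probability at most $1/(l\,\PP(E))$. So the probability that the $(j+1)$-th surgery starts while the path is in $C^\rho$ is at most
\[
\int\frac1{l\,\PP(E)}\sum_{t=0}^{Tl}1_{C^\rho}(\Theta_v^tz)\,d\nu_j^l(z).
\]
The integrand is bounded by $Q$. By Lemma \ref{phys}, its upper limit is $m$-a.e.\ at most $Q\max_i\mu_i(C^{2\rho})$. By (\ref{ui}), the same bound holds for the upper limit of the integral. The bound tends to $0$ with $\rho$, because $\mu_i(C)=0$.

If the surgery starts outside $C^\rho$, the path is initially at distance more than $\rho$ from the connecting orbit. All maps involved are homeomorphisms. So just before the last $\tau$ is applied, the distance is at least some $\rho'>0$, measurable in the starting point in $E$. The law of that starting point is at most $Q\PP$. Hence, outside an event of small probability, $\rho'$ exceeds a fixed positive constant. By (P2), the endpoint then has a bounded conditional density. This proves (\ref{ui}) for $j+1$.

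For $z\in\mathcal B_i$, let $y_z$ be its path under $v$. Then
\[
l^{-1}\max_{n\le Tl}n\,\|\Psi_n(y_z)-\Psi(c_i)\|\longrightarrow0\qquad\text{for $m$-a.e. }z\in\mathcal B_i .
\]
By (\ref{ui}), this convergence also holds in $\nu_j^l$-measure for each $j$.

Choose $\kappa$ small and then $n_0$ large. For large $l$, with probability close to $1$, the path of $z_0$ under $v$ lies in $G(\eta/2,n_0,\infty)$ with some index $i$, and no surgery starts before time $\kappa l$. The path under $\mathcal T_l$ then stays in $S_i$ from time $n_0$ on. The number of surgeries is tight and each has fixed length. By (\ref{four}) and the preceding paragraph, everything after the start of the first surgery contributes $o(l)$, in probability, to $n\|\Psi_n-\Psi(c_i)\|$, uniformly for $n\le Tl$. This contribution occurs only when $n\ge\kappa l$. So (\ref{H}) holds.

\emph{Step 3: conclusion.} Apply Lemma \ref{transfer} with $u=v$, $\delta'=\delta$ and $H_l=H(U,V,l)$. The full law of $\mathcal S(u_l,\delta,1/l)$ tends to that of $v$. With probability $(1-1/l)^l$, independently of $\omega$, there is no kick in the first $l$ steps. By (\ref{hit}), the lower limit of the probability of $H(U,V,l)$ for this system is at least
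\[
e^{-1}(e^{-1}-0.02)>1/10 .
\]
For fixed $l$, having probability greater than $1/10$ is an open condition on the law. Proposition \ref{exist} therefore gives $v'\in\mathcal U(U,V)$ with $\|v'-v\|\le3\delta$ and $\Delta(v',v)$ as small as we wish. Since $\delta$ was arbitrarily small, the lemma follows. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $\mathcal V$ be the countable family of finite unions of sets $F\times O$, where $F$ belongs to a countable algebra generating the Borel sets of $\Omega$ and $O$ belongs to a countable base of $M$. If a random compact set $D$ lies in a random open set $W$, then some $U\in\mathcal V$ satisfies $\PP(D\subset U\subset W)>0.99$.

The boundary of each open set $\mathcal U(U,V)$ is nowhere dense, and $\mathcal G$ is a nonempty Baire space. So we can choose $v\in\mathcal G$ outside all these boundaries with $U,V\in\mathcal V$. Note that $\|v\|<\|u_*\|+\delta_*\le\epsilon$.

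Suppose $v$ has attractors $\emptyset=A_0\subsetneq\dots\subsetneq A_s$ with $s\ge2K+1$. Each of the $k\le K$ ergodic measures $\mu_i$ charges at most one Morse set. So $K+1$ of the Morse sets are null for all of these measures.

Apply (R4) to orbits in these $K+1$ sets, listed by increasing index. For every $\delta$, with positive probability, a $\delta$-chain leads from some $C_i$ to some $C_j$ with $i<j$, and $C_j\subset R_i$. One index $i$ works for arbitrarily small $\delta$. Put $(C,A,R)=(C_i,A_i,R_i)$, and let $U^*$ be a trapping region of $A$. Choose $U,V\in\mathcal V$ with
\[
\PP(A\subset U\subset U^*)>0.99,\qquad\PP(R\subset V\subset M\setminus U^*)>0.99 .
\]
Since $U^*$ is forward invariant, $\Prob_v\,H(U,V,n)\le0.02$ for every $n$. So $v\notin\mathcal U(U,V)$. By Lemma \ref{surgery}, $v$ lies in the closure of this set, contrary to the choice of $v$.

Hence $s\le2K$ for every sequence of attractors. Lemma \ref{att} gives (i) with $C_M=2C_1$, and Lemma \ref{phys} gives (ii) and (iii). \hfill$\square$

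\medskip
\noindent{\bf Proof of Theorem \ref{dense}.} If $f\in C(\Omega,\Diff^r(M))$, then $\tau_v\circ f$ belongs to the same space and tends to $f$ as $\|v\|\to0$. This proves density.

The fibres of a Conley attractor of the homeomorphism $\Theta$ form a random attractor. If $\mathbf A\subsetneq\mathbf A'$ are Conley attractors, then $\mathbf A'$ meets the repeller of $\mathbf A$ in a nonempty compact invariant set. This set carries an invariant measure, whose marginal is $\PP$ by unique ergodicity. So the two random attractors are different. By (i), $\Theta$ has finitely many Conley attractors, and hence finitely many chain components. \hfill$\square$

\medskip
We close with two examples.

\begin{example}\rm
(1) Let $f_0$ be any $C^\infty$ diffeomorphism of $M$, for instance one with infinitely many sinks, and let $\alpha$ be any irrational number. There are arbitrarily small continuous functions $v$ on the circle such that
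\[
(\omega,x)\mapsto(\omega+\alpha,\ \tau_{v(\omega)}f_0(x))
\]
has finitely many chain components, and has finitely many physical measures whose basins cover Lebesgue almost every point.

(2) The order $\epsilon^{-d}$ in Theorem \ref{main} cannot be improved. Fix a large constant $C'$. For small $\epsilon$, the manifold contains at least $c\,\epsilon^{-d}$ disjoint balls of radius $2C'\epsilon$. Let $f$ be a diffeomorphism, independent of $\omega$, that maps each concentric ball of radius $C'\epsilon$ into the concentric ball of radius $C'\epsilon/2$. For every control with $\|v\|<\epsilon$, the balls of radius $C'\epsilon$ are disjoint trapping regions. Each of them contains a chain transitive component.
\end{example}

\end{document}
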